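\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\RL}{\mathscr{R}_\mathrm{L}}
\newcommand{\RD}{\mathscr{R}_\mathrm{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\err}{\mathrm{err}}

\begin{document}

\title{Are Network Source Coding Rate Regions\\
Continuous in the Source Distribution?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
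The rate region of a network source coding problem describes the link
rates needed to meet given demands from dependent memoryless sources.
Gu, Effros, and Bakshi conjectured in 2008 that the lossless rate region
of a general network is outer semicontinuous, and therefore continuous,
in the source distribution. This paper proves the conjecture. The proof
rests on an inequality that is valid for every network: if $P\geq\lambda Q$
pointwise, then any rate vector in the region of $P$, divided by $\lambda$,
is in the region of $Q$. The inequality allows cycles, interaction,
functional demands, and distortion constraints. It shows that all of the
corresponding regions are locally Lipschitz among distributions with a
common support, and that the rate-distortion region of every network is
continuous on the whole probability simplex. For lossless function
computation, where discontinuities do occur, it shows that the limiting
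region depends only on the support through which the limit is taken.
\end{abstract}

\section{Introduction} \label{sec:intro}

Slepian and Wolf \cite{SlepianWolf} express the rates needed for separate
lossless compression of two dependent sources in terms of three entropies.
One consequence of their formula is that the answer is stable. An engineer
who knows the source distribution only approximately also knows the rate
region approximately. For most networks no such formula is available.
Even the problem of lossless coding with two helpers is solved only for
special sources, such as those of K\"orner and Marton \cite{KornerMarton}.
Stability must then be deduced from the operational definition of the
region.

Consider a directed network of noiseless links. Each node observes part
of a memoryless source with distribution $P$ on a finite alphabet, and some
nodes must reproduce other parts of it. Continuity of the rate region at
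$P$ consists of two statements. \emph{Inner semicontinuity} says that a
nearby distribution $Q$ is not much harder to code than $P$.
\emph{Outer semicontinuity} says that it is not much easier. For the first
statement, one may fix a good code for $P$ and then take $Q$ so close to
$P$ that the code barely notices the difference. This argument is not
available for the second. A good code for $Q$ may be so long that typical
blocks of the two sources have almost nothing in common.

Gu, Effros, and Bakshi \cite{GuEffrosBakshi} prove inner semicontinuity
of the lossless region when every demand is a source variable. They prove
outer semicontinuity for \emph{super-source networks}, in which one node
observes the entire source and has a direct link to every node that
observes a source variable. They conjecture that outer semicontinuity, and
with it continuity, holds for general networks.

Our main result, Theorem \ref{thm:continuity}, confirms this conjecture and
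gives the same conclusion for the rate-distortion region of every network.
The conjectured half holds in a stronger form (Theorem \ref{thm:outer}).
It needs no assumption on the network or the demands, and the saving in
rate obtained by moving from $P$ to $Q$ is at most linear in the distance
between them.

These results follow from an elementary inequality, Theorem
\ref{thm:domination}. Suppose that $P\geq\lambda Q$ pointwise. A long block
drawn from $P$ can then be generated by scattering samples of $Q$ over a
fraction $\lambda$ of the positions and filling the other positions with
dummy samples. The positions and the dummy samples do not depend on the
samples of $Q$, so they can be fixed in advance as part of the code. The
nodes can thus run a code for $P$ on a source with distribution $Q$,
without any coordination and whatever the blocklength.

When nodes demand functions of the source, the lossless region can be
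discontinuous \cite{HanKobayashi,OrlitskyRoche}. Theorem \ref{thm:support}
shows that these discontinuities all come from changes of support. Every
network has finitely many continuous families of regions, one for each
support set, and the lossless region at $P$ is read from the family indexed
by the support of $P$. We also bound the number of samples needed to
estimate a rate region and the value of weak memoryless side information.
Neither bound depends on the network.

The earliest general approach to the problem is through concavity. Gu and
Effros prove that the lossless region is concave in the source distribution
for a family of networks, and suggest that this holds more widely
\cite{GuEffros06}. In \cite{GuEffros07}, they prove continuity for
independent sources, and use concavity to treat some networks with dependent
sources. Gu's thesis \cite{Gu} gives a full account of this line of work.
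Proposition \ref{prop:concavity} shows that concavity fails in general, so
that Theorem \ref{thm:domination} may be viewed as the part of concavity
that survives. For a class of Gaussian problems, Chen and Wagner
\cite{ChenWagner} prove inner semicontinuity. Discontinuities caused by
common reconstruction constraints, which we do not consider, are studied
by Vellambi and Timo \cite{VellambiTimo}.

A second approach is to add a super-source with links of small rate and
then argue that these links can be deleted. This leads to the Vanishment
Conjecture of \cite{GuEffrosBakshi}. In a similar spirit, Langberg and
Effros \cite{LangbergEffros} relate the effect of slight dependence between
sources to the edge removal problem. Our proof adds no links. It does not
rely on these statements about deleting links, and it does not settle them.

The ingredients of the proof have precedents elsewhere. Placing real inputs
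among dummy inputs drawn from shared randomness is standard in direct sum
arguments in communication complexity \cite{BarYossef,Barak}. Braverman,
Garg, Pankratov, and Weinstein \cite{BGPW} split two nearby distributions
into a common part and a remainder to prove continuity of two-party
information cost. The extension argument in Theorem \ref{thm:support} is a
set-valued version of the one that Burbanks, Nussbaum, and Sparrow
\cite{BNS} use for order-preserving maps on cones.

Section \ref{sec:model} fixes the model, Section \ref{sec:results} states
the results, and Section \ref{sec:proofs} contains the proofs.

\section{Model} \label{sec:model}

A \emph{network} consists of a finite directed graph $(V,E)$, which may have
cycles, a finite source alphabet $\cZ$, a function $\sigma_v$ on $\cZ$ for
each node $v$, and a finite set $\cJ$ of demands. The source
$Z_1,Z_2,\dots$ is i.i.d.\ with distribution $P$ on $\cZ$, and node $v$
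observes $\sigma_v(Z_1),\sigma_v(Z_2),\dots$. For example, $Z$ may be a
tuple of source and side information variables, and $\sigma_v$ may select
those available at $v$.

Demand $j\in\cJ$ has a sink $t_j\in V$ and a finite reproduction alphabet
$\cY_j$. In the lossy problem, it also has a distortion measure
$d_j:\cZ\times\cY_j\rightarrow[0,1]$. In the lossless problem, it has a
function $\theta_j:\cZ\rightarrow\cY_j$, and we let $d_j$ be the Hamming
distortion: $d_j(z,y)$ is zero if $y=\theta_j(z)$ and one otherwise.

We call a lossless problem \emph{canonical} if for each $j$ there is a node
$u_j$ such that $\theta_j$ is a function of $\sigma_{u_j}$ and there is a
directed path, possibly of length zero, from $u_j$ to $t_j$. This covers
traditional source coding, where each demand is a source variable. The path
condition excludes demands that cannot be met at any rate under some
distributions.

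A \emph{code of length $n$} has a finite schedule of edges $e_1,\dots,e_L$
and finite message sets $\mathcal{M}_1,\dots,\mathcal{M}_L$. An edge may
appear in the schedule many times, and $L$ may depend on $n$. The
\emph{view} of a node consists of its $n$ observations and the messages it
has received so far. At step $\ell$, the tail of $e_\ell$ sends to the head
of $e_\ell$ an element of $\mathcal{M}_\ell$, computed from its view. After
step $L$, each sink $t_j$ computes a reproduction
$(\hat{Y}_{j1},\dots,\hat{Y}_{jn})\in\cY_j^n$ from its view. For
$\bR\in\mathbb{R}^E_{\geq0}$, the code is an $(n,\bR)$-code if
\begin{equation*}
  \sum_{\ell:e_\ell=e}\log|\mathcal{M}_\ell|\leq nR_e
  \quad\text{for all }e\in E.
\end{equation*}
Logarithms and entropies are in base 2, and inequalities between vectors or
between measures are componentwise.

Given a code $C$ of length $n$ and thresholds
$\btau\in\mathbb{R}^{\cJ}_{\geq0}$, we say that $C$ \emph{fails} if
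\begin{equation*}
  \sum_{i=1}^n d_j(Z_i,\hat{Y}_{ji})>\tau_j
  \quad\text{for some }j\in\cJ.
\end{equation*}
Let $\err(C;P,\btau)$ be the probability of this event. A pair $(\bR,\bD)$
is \emph{achievable} for $P$ if there are $(n,\bR)$-codes $C_n$, one for each
$n\geq1$, with $\err(C_n;P,n\bD)\rightarrow0$. The \emph{rate-distortion
region} $\RD(P)$ is the closure of the set of achievable pairs. For a
lossless problem, the \emph{lossless region} $\RL(P)$ is the closure of the
set of all $\bR$ such that $(\bR,\zero)$ is achievable, that is, such that
the block error probability can be made to vanish. A statement about $\RR$
without a subscript applies to both $\RL$ and $\RD$.

Suppose that a single $(n,\bR)$-code has expected per-letter distortions at
most $\bD$ under $P$. We may apply it to consecutive blocks and reproduce the
fewer than $n$ remaining letters arbitrarily. The law of large numbers then
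gives $(\bR,\bD)\in\RD(P)$. We refer to this as \emph{repeating} the code.
Since distortions are bounded, it follows that $\RD$ is unchanged if it is
defined using expected distortion.

Each region is closed and \emph{upward closed}: if it contains $\bx$, it
contains every $\bx'\geq\bx$. For two such sets, define
\begin{equation*}
  g(A,B)=\inf\{\epsilon\geq0: A+\epsilon\one\subseteq B\},
  \qquad
  \rho(A,B)=\max\{g(A,B),g(B,A)\},
\end{equation*}
where $\one$ is the all-ones vector and $\inf\emptyset=\infty$. A finite
infimum is attained. For nonempty sets, $\rho$ is the Hausdorff distance in
the maximum norm. The map $\RR$ is \emph{outer semicontinuous} at $P$ if
$g(\RR(Q),\RR(P))\rightarrow0$ as $Q\rightarrow P$, and \emph{inner
semicontinuous} at $P$ if $g(\RR(P),\RR(Q))\rightarrow0$. It is
\emph{continuous} at $P$ if both hold. These definitions imply the usual
sequential ones. In particular, outer semicontinuity implies that if
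$P_m\rightarrow P$, $\bx_m\in\RR(P_m)$, and $\bx_m\rightarrow\bx$, then
$\bx\in\RR(P)$.

Finally, for a nonempty set $T\subseteq\cZ$, let $\Delta(T)$ be the set of
distributions whose support is contained in $T$. We write
\begin{equation*}
  \|P-Q\|=\max_z|P(z)-Q(z)|,
  \qquad
  p_*=\min_{z\in\supp P}P(z).
\end{equation*}

\section{Results} \label{sec:results}

Subsection \ref{subsec:domination} compares the regions of two sources, and
Subsection \ref{subsec:continuity} derives continuity from this comparison.
Subsection \ref{subsec:functions} treats functional demands. Subsection
\ref{subsec:further} gives three further consequences.

\subsection{Domination and Rate} \label{subsec:domination}

If a source contains another as a mixture component of weight $\lambda$,
then it needs at least a fraction $\lambda$ of the resources that the
component needs. This is so even though no node may be able to tell which
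samples come from that component.

\begin{thm}[Domination] \label{thm:domination}
Let $P$ and $Q$ be distributions on $\cZ$, and let $\lambda\in(0,1]$ satisfy
$P\geq\lambda Q$. Then, for every network,
\begin{equation*}
  \RR(P)\subseteq\lambda\RR(Q).
\end{equation*}
\end{thm}

The theorem is proved in Subsection \ref{pf:domination}. It is the
asymptotic form of the next lemma, which turns a code for $P$ into a shorter
code for $Q$ by freezing some of its source letters. We prove the lemma in
Subsection \ref{pf:padding}.

\begin{lem}[Padding] \label{lem:padding}
Let $P\geq\lambda Q$ with $\lambda\in(0,1]$, and let $1\leq n\leq N$. Let
$\beta$ be the probability that a $\mathrm{Binomial}(N,\lambda)$ random
variable is at least $n$. For every code $C$ of length $N$ and every $\btau$,
there is a code $C'$ of length $n$, with the same schedule and message sets,
such that
\begin{equation*}
  \err(C';Q,\btau)\leq\frac{\err(C;P,\btau)}{\beta}.
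\end{equation*}
\end{lem}

To compare Theorem \ref{thm:domination} with concavity, let $c(P)$ be the
minimum over $\RL(P)$ of a fixed nonnegative weighted sum of link rates.
Concavity of the region would give
\begin{equation*}
  c\big(\lambda P_1+(1-\lambda)P_2\big)
  \geq\lambda c(P_1)+(1-\lambda)c(P_2).
\end{equation*}
Theorem \ref{thm:domination} gives the same inequality with the sum of the
two terms replaced by their maximum. This cannot be improved in general, as
we show in Subsection \ref{pf:concavity} using the familiar butterfly code
of network coding \cite{ACLY}.

\begin{prop} \label{prop:concavity}
There exist a canonical problem, an edge $e$, and distributions $P_1$ and
$P_2$ such that $c(P)=\min\{R_e:\bR\in\RL(P)\}$ satisfies
\begin{equation*}
  c\big(\lambda P_1+(1-\lambda)P_2\big)=\max\{\lambda,1-\lambda\}
  \quad\text{for all }\lambda\in[0,1].
\end{equation*}
\end{prop}

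\subsection{Continuity of the Rate Regions} \label{subsec:continuity}

Theorem \ref{thm:domination} controls relative changes in rate. Since the
regions are unbounded, we need one more fact to control absolute changes.
Define
\begin{equation*}
  M=\max\big\{1,\;2^{|E|}|V|\log|\cZ|\big\}.
\end{equation*}
The next lemma says that rates above $M$ are never useful, even with
unlimited interaction. Its proof is in Subsection \ref{pf:truncation}.

\begin{lem} \label{lem:truncation}
For every $P$ and every $\bx\in\RR(P)$, there exists $\bx'\in\RR(P)$ with
$\bx'\leq\bx$ and $\bx'\leq M\one$.
\end{lem}

Every distribution close to $P$ contains $P$ as a mixture component of
weight close to one. The reverse is also true if the two distributions have
the same support. These observations give the following bounds, which we
prove in Subsection \ref{pf:outer}.

\begin{thm}[Outer semicontinuity] \label{thm:outer}
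Fix any network, and suppose that $\delta=\|P-Q\|<p_*$. Then
\begin{equation} \label{eq:outer}
  g\big(\RR(Q),\RR(P)\big)\leq\frac{M\delta}{p_*-\delta}.
\end{equation}
If in addition $\supp Q=\supp P$, then
\begin{equation} \label{eq:inner}
  g\big(\RR(P),\RR(Q)\big)\leq\frac{M\delta}{p_*}.
\end{equation}
Thus $\RL$ and $\RD$ are outer semicontinuous everywhere, and are locally
Lipschitz on each set of distributions with a common support.
\end{thm}

Inequality (\ref{eq:outer}) is the statement conjectured in
\cite{GuEffrosBakshi}, with an explicit bound. The support condition in
(\ref{eq:inner}) cannot be dropped even for a single link, since entropy has
infinite slope at the boundary of the simplex. Continuity nevertheless
extends to the boundary. This is our main result.

\begin{thm}[Continuity] \label{thm:continuity}
For every canonical problem, $\RL$ is uniformly continuous on $\Delta(\cZ)$.
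For every network and all distortion measures, $\RD$ is uniformly continuous
on $\Delta(\cZ)$.
\end{thm}

The proof, in Subsection \ref{pf:continuity}, combines Theorem
\ref{thm:outer} with inner semicontinuity. The latter is the known half of
the problem \cite{GuEffrosBakshi,Gu}, and we include a proof so that all
statements refer to a single model.

In operational terms, the blocklength needed to come within $\epsilon$ of
optimal performance stays bounded as the source varies. We prove this in
Subsection \ref{pf:finite}.

\begin{cor} \label{cor:finite}
For every network and every $\epsilon>0$, there is a finite set of codes
with the following property. For every $P$ and every $(\bR,\bD)\in\RD(P)$,
some code in the set has rates at most $\bR+\epsilon\one$ and expected
per-letter distortions at most $\bD+\epsilon\one$ under $P$.
\end{cor}

\subsection{Functional Demands} \label{subsec:functions}

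The first part of Theorem \ref{thm:continuity} does not extend to arbitrary
demands. Let a sender observe a bit $X$, and let a receiver observe a bit $Y$
and demand the product $XY$. If $(X,Y)$ is uniform on
$\{(0,0),(0,1),(1,0)\}$, no communication is needed. If all four pairs have
positive probability, the optimal rate is $H(X|Y)$ \cite{OrlitskyRoche}.
This tends to $2/3$ as the distribution approaches the first one.

In this example, the limit does not depend on how the new letter loses its
mass. The next theorem shows that the same is true in every network, even if
several letters lose their mass at very different speeds.

\begin{thm}[Dependence on the support] \label{thm:support}
Fix a network with arbitrary lossless demands. For each nonempty
$T\subseteq\cZ$, there is a map $P\mapsto\RR_T(P)$, continuous on all of
$\Delta(T)$, such that the following hold.

(a) If $\supp P=T$, then $\RL(P)=\RR_T(P)$.

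(b) If $\supp P\subseteq T\subseteq T'$, then
$\RR_{T'}(P)\subseteq\RR_T(P)$.

(c) Let $U$ be uniform on $\cZ$. Then $\RL$ is continuous at $P$ if and only
if $\RL((1-\delta)P+\delta U)\rightarrow\RL(P)$ as $\delta\rightarrow0^+$.
\end{thm}

In particular, at most $2^{|\cZ|-|\supp P|}$ different regions arise as
limits of $\RL(Q)$ when $Q\rightarrow P$. We construct $\RR_T$ in
Subsection \ref{pf:support}.

\subsection{Estimation, Side Information, and Noisy Networks}
\label{subsec:further}

The network does not enter the bound of Theorem \ref{thm:domination}.
A single sample therefore suffices to estimate the regions of all networks
on a given source. The results of this subsection are proved in Subsections
\ref{pf:estimation}--\ref{pf:noisy}.

\begin{cor} \label{cor:estimation}
Let $\hat{P}$ be the empirical distribution of $m$ independent samples from
$P$, and let $\epsilon\in(0,1)$. With probability at least
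$1-2|\cZ|e^{-mp_*\epsilon^2/3}$, every network with source alphabet $\cZ$
satisfies
\begin{equation*}
  (1+\epsilon)\RR(P)\subseteq\RR(\hat{P})\subseteq(1-\epsilon)\RR(P).
\end{equation*}
\end{cor}

Next, let $W$ be a finite random variable that is jointly distributed with
$Z\sim P$. Suppose that the pairs $(Z_i,W_i)$ are i.i.d., and that every node
is given the sequence $W_1,W_2,\dots$ for free. Keep the demands unchanged,
and let $\RR^W$ be the resulting region.

\begin{cor} \label{cor:side}
Let $\lambda=\sum_w\min_{z\in\supp P}\Pr\{W=w|Z=z\}$. Then
\begin{equation*}
  1-\lambda\leq\frac{1}{p_*}\min\Big\{H(W),\sqrt{I(Z;W)}\Big\},
\end{equation*}
and if $\lambda>0$, then $\RR^W\subseteq\lambda\RR(P)$ for every network.
\end{cor}

Thus a helper that sees the whole source and speaks to all nodes has
vanishing value as its rate vanishes, provided that it acts letter by
letter. The corollary says nothing about a helper whose message is an
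arbitrary function of the whole source block.

Finally, replace the links by a fixed discrete memoryless network, in which
each node has a channel input and a channel output. A code of length $n$ uses
the channel a fixed number of times. Each input of a node is a function of
its $n$ observations and its earlier outputs, and each sink decodes from its
observations and all of its outputs. Let $\kappa(P)\in[0,\infty]$ be the
infimum of all $\kappa$ such that the lossless demands can be met with
vanishing block error using at most $\kappa n$ channel uses. A special case
is the transmission of correlated sources over a multiple access channel
\cite{CES}.

\begin{prop} \label{prop:noisy}
If $P\geq\lambda Q$ with $\lambda\in(0,1]$, then
$\kappa(P)\geq\lambda\kappa(Q)$. Hence $\kappa$ is lower semicontinuous on
$\Delta(\cZ)$. On each set of distributions with a common support, it is
either identically infinite or locally Lipschitz.
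\end{prop}

\section{Proofs} \label{sec:proofs}

\subsection{Theorem \ref{thm:domination} (Domination)} \label{pf:domination}

Let $(\bR,\bD)$ be achievable for $P$, using codes $C_N$. Fix
$\lambda'\in(0,\lambda)$, and for each $n\geq1$ set
$N=\lfloor n/\lambda'\rfloor$. Then $N\geq n$ and
$n/N\rightarrow\lambda'<\lambda$. By the law of large numbers, the
probability $\beta$ in Lemma \ref{lem:padding} tends to one.

Apply the lemma to $C_N$ with $\btau=N\bD$, and call the resulting code
$C'_n$. It sends at most $NR_e\leq nR_e/\lambda'$ bits on each edge $e$.
Since $N\bD\leq n\bD/\lambda'$, we have
\begin{equation*}
  \err(C'_n;Q,n\bD/\lambda')
  \leq\err(C'_n;Q,N\bD)
  \leq\frac{\err(C_N;P,N\bD)}{\beta}\rightarrow0.
\end{equation*}
Hence $(\bR/\lambda',\bD/\lambda')$ is achievable for $Q$. Letting
$\lambda'\rightarrow\lambda$ and taking closures gives
$\RD(P)\subseteq\lambda\RD(Q)$. The same argument with $\bD=\zero$ gives
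$\RL(P)\subseteq\lambda\RL(Q)$.

\subsection{Lemma \ref{lem:padding} (Padding)} \label{pf:padding}

Write $P=\lambda Q+(1-\lambda)S$, where $S$ is a distribution on $\cZ$.
If $\lambda=1$, then $P=Q$ and $S$ is arbitrary. Let $B_1,\dots,B_N$ be
independent $\mathrm{Bernoulli}(\lambda)$ variables. Given these, draw
$Z_1,\dots,Z_N$ independently, with $Z_i\sim Q$ if $B_i=1$ and $Z_i\sim S$
otherwise. Then $Z^N$ is i.i.d.\ with distribution $P$.

Let $f(z^N)$ be the probability that $C$ fails at thresholds $\btau$ when the
source block is $z^N$. In the present model $f$ is zero or one, but we do not
use this. We have $\mathbb{E}[f(Z^N)]=\err(C;P,\btau)$.

Let $G$ be the event that $\sum_iB_i\geq n$, so that $\Pr(G)=\beta>0$.
On $G$, let $I=\{i_1<\dots<i_n\}$ consist of the first $n$ indices with
$B_i=1$, and define
\begin{equation*}
  \Omega=\big(B^N,(Z_i)_{i\notin I}\big).
\end{equation*}
The set $I$ is determined by $B^N$, and the $Z_i$ are independent given
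$B^N$. Therefore, given any value of $\Omega$ that has positive probability,
$(Z_{i_1},\dots,Z_{i_n})$ is i.i.d.\ with distribution $Q$. Since $f\geq0$,
\begin{equation*}
  \mathbb{E}[f(Z^N)|G]\leq\frac{\err(C;P,\btau)}{\beta}.
\end{equation*}
So there is a value $\omega=(b^N,(z_i)_{i\notin I})$ of positive probability
for which
\begin{equation} \label{eq:omega}
  \mathbb{E}[f(Z^N)|\Omega=\omega]\leq\frac{\err(C;P,\btau)}{\beta}.
\end{equation}

Fix $\omega$, and hence $I$. The code $C'$ works as follows. Each node $v$
places its $n$ observations, in order, in positions $i_1,\dots,i_n$. It
places the constant $\sigma_v(z_i)$ in each position $i\notin I$. The nodes
then run $C$, and each sink keeps the reproductions in positions
$i_1,\dots,i_n$. These operations are local, so $C'$ is a code of length $n$
with the same schedule and message sets as $C$.

When the source of $C'$ has distribution $Q$, the block on which $C$ is run
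has the conditional law of $Z^N$ given $\Omega=\omega$. Distortions are
nonnegative, so for each demand the total distortion on $I$ is at most the
total distortion on all $N$ positions. Thus $C'$ fails only if $C$ fails,
and (\ref{eq:omega}) proves the lemma.

\subsection{Proposition \ref{prop:concavity} (Failure of concavity)}
\label{pf:concavity}

The nodes are $s$, $r$, $t_1$, and $t_2$, and the edges are $e=(s,r)$,
$(r,t_1)$, and $(r,t_2)$. The source is
$Z=(K,A_1,A_2)\in\{1,2\}\times\{0,1\}^2$. Node $s$ observes $Z$, and node $r$
observes nothing. For $i\in\{1,2\}$, node $t_i$ observes $(K,A_{3-i})$ and
demands $A_i$. This problem is canonical. Under $P_i$, let $K=i$, let $A_i$
be a uniform bit, and let $A_{3-i}=0$.

Under $P_i$, the observation of $t_i$ is constant. Its reproduction is then a
function of the messages on $e$, and is correct with probability at most
$2^{n(R_e-1)}$. Hence $c(P_i)\geq1$. For $P=\lambda P_1+(1-\lambda)P_2$,
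Theorem \ref{thm:domination} now gives $c(P)\geq\mu$, where
$\mu=\max\{\lambda,1-\lambda\}$.

For the reverse inequality, fix $\epsilon>0$. For each $i$, node $s$ lists
the values of $A_i$ at the positions where $K=i$. With probability tending
to one, both lists have length at most $\lfloor n(\mu+\epsilon)\rfloor$.
Node $s$ extends them to this length with zeros and sends their bitwise sum
modulo two, which $r$ forwards to both sinks. Sink $t_i$ knows the other list
and so recovers its own. It also knows the positions where $K=i$, and $A_i$
is zero elsewhere. Thus $c(P)\leq\mu+\epsilon$.

\subsection{Lemma \ref{lem:truncation} (Bounded rates suffice)}
\label{pf:truncation}

We first treat an achievable pair $(\bR,\bD)$. Since $d_j\leq1$, each $D_j$
may be replaced by $\min\{D_j,1\}$. List the edge rates in nondecreasing
order as $r_1\leq\dots\leq r_{|E|}$, and define
\begin{equation*}
  s_k=|V|\log|\cZ|+\sum_{\ell<k}r_\ell.
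\end{equation*}
If $r_k\leq s_k$, then $s_{k+1}\leq2s_k$. So if $r_k\leq s_k$ for all $k$,
every rate is at most $M$ and there is nothing to prove. Otherwise, let $k$
be the first index with $r_k>s_k$. Then $s_k\leq M$, and $r_\ell\leq s_k$ for
$\ell<k$. Let $F$ be the set of edges in positions $k,\dots,|E|$ of the list.
We show that any $(n,\bR)$-code can be simulated exactly with rate $s_k$ on
each edge of $F$ and unchanged rates on the other edges.

To \emph{flood} an item from a node $u$, we forward it along a directed tree
in $(V,F)$ that is rooted at $u$ and spans all nodes reachable from $u$ in
$(V,F)$. The new code first floods the observations of each node from that
node. It then follows the original schedule. A message on an edge of $F$ is
omitted. A message on an edge outside $F$ is sent as before, and is
immediately flooded from the head of that edge.

We claim that after each step, every node $v$ can compute the view, in the
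original code, of each node $u$ from which $v$ is reachable in $(V,F)$.
This includes $u=v$. The claim holds at the start. Suppose that the next
original message is on the edge $(w,u)$. If this edge is outside $F$, then
$w$ can compute the message by the claim, and flooding delivers it to every
node reachable from $u$. If the edge is in $F$, then every node reachable
from $u$ is also reachable from $w$, and can compute the message itself.
This proves the claim, so the sinks can produce the same reproductions as
before.

Each edge of $F$ carries each flooded item at most once. The observations of
a node take at most $|\cZ|^n$ values. The total load on such an edge is
therefore at most
\begin{equation*}
  n|V|\log|\cZ|+n\sum_{e\notin F}R_e=ns_k,
\end{equation*}
as required.

A general point $\bx\in\RR(P)$ is a limit of achievable points $\bx_m$.
The corresponding points $\bx'_m$ are bounded, and any of their limit points
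has the stated properties.

\subsection{Theorem \ref{thm:outer} (Outer semicontinuity)} \label{pf:outer}

Let $A$ and $B$ be closed, upward closed subsets of the nonnegative orthant.
Suppose that $A$ satisfies the conclusion of Lemma \ref{lem:truncation}.
Then for $\lambda\in(0,1]$,
\begin{equation} \label{eq:scale}
  A\subseteq\lambda B
  \quad\text{implies}\quad
  g(A,B)\leq M\Big(\frac{1}{\lambda}-1\Big).
\end{equation}
Indeed, given $\bx\in A$, choose $\bx'\in A$ with $\bx'\leq\bx$ and
$\bx'\leq M\one$. Then $\bx'/\lambda\in B$ and
$\bx'/\lambda\leq\bx+M(1/\lambda-1)\one$.

For $z\in\supp P$, we have $Q(z)\geq P(z)-\delta\geq(1-\delta/p_*)P(z)$.
Hence
\begin{equation} \label{eq:near}
  Q\geq(1-\delta/p_*)P.
\end{equation}
Theorem \ref{thm:domination} gives $\RR(Q)\subseteq(1-\delta/p_*)\RR(P)$,
and (\ref{eq:outer}) follows from (\ref{eq:scale}).

If the supports agree, we also have $Q\leq(1+\delta/p_*)P$. Theorem
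\ref{thm:domination} then gives
$\RR(P)\subseteq(1+\delta/p_*)^{-1}\RR(Q)$, and (\ref{eq:inner}) follows in
the same way.

\subsection{Theorem \ref{thm:continuity} (Continuity)} \label{pf:continuity}

The regions in the theorem are nonempty, and $\Delta(\cZ)$ is compact. So
continuity implies uniform continuity. By Theorem \ref{thm:outer}, it remains
to prove inner semicontinuity. We begin with $\RD$.

\begin{lem} \label{lem:local}
For every $P$ and $\epsilon>0$, there exist a neighborhood $\mathcal{U}_P$ of
$P$ and a finite set $\mathcal{C}_P$ of codes with the following property.
For every $(\bR,\bD)\in\RD(P)$, some code in $\mathcal{C}_P$ has rates at
most $\bR+\epsilon\one$ and expected per-letter distortions at most
$\bD+\epsilon\one$ under every $Q\in\mathcal{U}_P$.
\end{lem}

\begin{proof}
The set of points of $\RD(P)$ that are at most $M\one$ is compact. Cover it
by finitely many open balls of radius $\epsilon/3$ in the maximum norm,
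centered at achievable pairs $(\bR^i,\bD^i)$. For each $i$, choose an
$(n_i,\bR^i)$-code $C^i$ with $\err(C^i;P,n_i\bD^i)\leq\epsilon/3$. Under
$P$, its expected per-letter distortions are at most
$\bD^i+(\epsilon/3)\one$. These expectations are polynomials in the source
distribution. So on some neighborhood $\mathcal{U}_P$ of $P$, they are at
most $\bD^i+(2\epsilon/3)\one$ for all $i$. By Lemma \ref{lem:truncation},
every $(\bR,\bD)\in\RD(P)$ satisfies
$(\bR^i,\bD^i)\leq(\bR,\bD)+(\epsilon/3)\one$ for some $i$. The codes $C^i$
therefore form the required set.
\end{proof}

By repeating the codes in $\mathcal{C}_P$, we obtain
$g(\RD(P),\RD(Q))\leq\epsilon$ for all $Q\in\mathcal{U}_P$. Hence $\RD$ is
continuous.

For canonical problems, a small Hamming distortion can be removed at a small
cost in rate. The next lemma is a quantitative form of the known equivalence
between lossless and zero-distortion coding for such problems \cite{Gu}.
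Let $h$ be the binary entropy function, and for $0\leq\gamma<1/4$ define
\begin{equation*}
  \varphi(\gamma)=\sum_{j\in\cJ}\big(h(2\gamma)+2\gamma\log|\cY_j|\big).
\end{equation*}

\begin{lem} \label{lem:repair}
Consider a canonical problem with Hamming distortions. If $0\leq\gamma<1/4$
and $(\bR,\gamma\one)\in\RD(Q)$, then $\bR+\varphi(\gamma)\one\in\RL(Q)$.
\end{lem}

\begin{proof}
For every $\eta>0$, the pair $(\bR+\eta\one,(\gamma+\eta)\one)$ is
achievable. Since $\varphi$ is continuous and $\RL(Q)$ is closed, we may
assume that $(\bR,\gamma\one)$ is itself achievable.

Color $\cY_j^n$ greedily so that distinct words within Hamming distance
$2\gamma n$ receive different colors. The number of colors is at most the
size of a Hamming ball of radius $2\gamma n$, which is at most
$2^{nh(2\gamma)}|\cY_j|^{2\gamma n}$. After the given code is run, node $u_j$
sends the color of $(\theta_j(Z_1),\dots,\theta_j(Z_n))$ along a simple path
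to $t_j$. This adds at most $n\varphi(\gamma)$ bits to each edge. At most one
word of that color is within distance $\gamma n$ of the reproduction at
$t_j$. Unless the given code fails, the demanded word is such a word, and
$t_j$ outputs it.
\end{proof}

Now fix $P$, use Hamming distortions, and let $\gamma=g(\RD(P),\RD(Q))$.
We have shown that $\gamma\rightarrow0$ as $Q\rightarrow P$, so we may assume
$\gamma<1/4$. If $\bR\in\RL(P)$, then $(\bR,\zero)\in\RD(P)$, and hence
$(\bR+\gamma\one,\gamma\one)\in\RD(Q)$. Lemma \ref{lem:repair} gives
\begin{equation*}
  g\big(\RL(P),\RL(Q)\big)\leq\gamma+\varphi(\gamma),
\end{equation*}
which tends to zero. Hence $\RL$ is continuous.

\subsection{Corollary \ref{cor:finite} (Finitely many codes suffice)}
\label{pf:finite}

For each $P$, apply Lemma \ref{lem:local} with $\epsilon/2$ in place of
$\epsilon$. By Theorem \ref{thm:outer}, we may shrink $\mathcal{U}_P$ so that
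$\RD(Q)+(\epsilon/2)\one\subseteq\RD(P)$ for all $Q\in\mathcal{U}_P$. Then
$\mathcal{C}_P$ has the required property for every distribution in
$\mathcal{U}_P$. Finitely many of these neighborhoods cover $\Delta(\cZ)$,
and we take the union of the corresponding sets of codes.

\subsection{Theorem \ref{thm:support} (Dependence on the support)}
\label{pf:support}

Extend $\RL$ to nonzero nonnegative measures $\mu$ on $\cZ$ by setting
$\RL(\mu)=|\mu|\RL(\mu/|\mu|)$, where $|\mu|$ is the total mass. Then
$\RL(a\mu)=a\RL(\mu)$ for all $a>0$, and Theorem \ref{thm:domination} becomes
\begin{equation} \label{eq:monotone}
  \mu\geq\nu\quad\text{implies}\quad\RL(\mu)\subseteq\RL(\nu).
\end{equation}
Let $\chi_T$ be the counting measure on $T$. For $P\in\Delta(T)$, define
\begin{equation*}
  \RR_T(P)=\overline{\bigcup_{\delta>0}\RL(P+\delta\chi_T)}.
\end{equation*}
By (\ref{eq:monotone}), the sets in the union grow as $\delta$ decreases.

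The set $\RR_T(P)$ is closed and upward closed. It also satisfies the
conclusion of Lemma \ref{lem:truncation}. To see this, write a point $\bx$ of
this set as a limit of points $\bx_m\in\RL(P+\delta_m\chi_T)$, where we may
take $\delta_m\rightarrow0$. By Lemma \ref{lem:truncation}, there exists
$\bx'_m\in\RL(P+\delta_m\chi_T)$ with $\bx'_m\leq\bx_m$ and
$\bx'_m\leq(1+\delta_m|T|)M\one$. Any limit point of the $\bx'_m$ will do.

We next prove that $\RR_T$ is continuous at each $P\in\Delta(T)$. Let
$Q\in\Delta(T)$ and $\eta=\|P-Q\|<p_*$, and put $\lambda=1-\eta/p_*$. As in
(\ref{eq:near}), we have $Q\geq\lambda P$. Hence for all $\delta>0$,
\begin{equation*}
  Q+\delta\chi_T\geq\lambda(P+\delta\chi_T).
\end{equation*}
By (\ref{eq:monotone}), $\RR_T(Q)\subseteq\lambda\RR_T(P)$. Together with
(\ref{eq:scale}), this gives outer semicontinuity.

For inner semicontinuity, fix $\epsilon>0$. The set of points of $\RR_T(P)$
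that are at most $M\one$ is compact. It is therefore covered by finitely many
open balls of radius $\epsilon$ whose centers lie in the union defining
$\RR_T(P)$. The union is nested, so for some $\delta>0$ all the centers lie
in $\RL(P+2\delta\chi_T)$. It follows that
\begin{equation*}
  \RR_T(P)+\epsilon\one\subseteq\RL(P+2\delta\chi_T).
\end{equation*}
If $Q\in\Delta(T)$ and $\|P-Q\|\leq\delta$, then
$P+2\delta\chi_T\geq Q+\delta\chi_T$, and so
\begin{equation*}
  \RL(P+2\delta\chi_T)\subseteq\RL(Q+\delta\chi_T)\subseteq\RR_T(Q).
\end{equation*}
Thus $g(\RR_T(P),\RR_T(Q))\leq\epsilon$, which completes the proof of
continuity.

If $\supp P=T$, then $P\leq P+\delta\chi_T\leq(1+\delta/p_*)P$. By
(\ref{eq:monotone}),
\begin{equation*}
  (1+\delta/p_*)\RL(P)\subseteq\RL(P+\delta\chi_T)\subseteq\RL(P).
\end{equation*}
Letting $\delta\rightarrow0$ proves (a). Part (b) follows from
(\ref{eq:monotone}) and $\chi_{T'}\geq\chi_T$.

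In (c), the condition is clearly necessary. For sufficiency, note that
$(1-\delta)P+\delta U$ has full support for $\delta\in(0,1)$. By (a) and the
continuity of $\RR_{\cZ}$, its lossless region tends to $\RR_{\cZ}(P)$. The
condition therefore says that $\RR_{\cZ}(P)=\RL(P)$. By (a) and (b), it
follows that $\RR_T(P)=\RL(P)$ for every $T\supseteq\supp P$. Every $Q$
sufficiently close to $P$ has one of these finitely many sets $T$ as its
support, and then $\RL(Q)=\RR_T(Q)$. Continuity of the maps $\RR_T$ gives
$\RL(Q)\rightarrow\RL(P)$.

\subsection{Corollary \ref{cor:estimation} (Estimating the region)}
\label{pf:estimation}

The multiplicative Chernoff bound states that for $z\in\supp P$,
\begin{equation*}
  \Pr\big\{|\hat{P}(z)-P(z)|>\epsilon P(z)\big\}
  \leq2e^{-mP(z)\epsilon^2/3}.
\end{equation*}
Outside the support of $P$, we have $\hat{P}(z)=0$ almost surely. So with the
stated probability, $(1-\epsilon)P\leq\hat{P}\leq(1+\epsilon)P$. Applying
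Theorem \ref{thm:domination} to each of these inequalities gives the two
inclusions.

\subsection{Corollary \ref{cor:side} (Weak side information)} \label{pf:side}

Suppose that $\lambda>0$, and define the distribution
\begin{equation*}
  \nu(w)=\frac{1}{\lambda}\min_{z\in\supp P}\Pr\{W=w|Z=z\}.
\end{equation*}
The law of $(Z,W)$ is at least $\lambda(P\times\nu)$. Apply Theorem
\ref{thm:domination} to the network with source $(Z,W)$ in which every node
observes $W$. It shows that $\RR^W$ is contained in $\lambda$ times the
region of that network under $P\times\nu$. Under this product distribution,
$W^n$ is independent of $Z^n$. In any code it can therefore be replaced by a
constant sequence without increasing the failure probability. Hence
$\RR^W\subseteq\lambda\RR(P)$.

To bound $\lambda$, let $w_0$ be a most likely value of $W$. Then
$\Pr\{W=w_0\}\geq2^{-H(W)}\geq1-H(W)$, and so
\begin{equation*}
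  1-\lambda\leq\max_{z\in\supp P}\Pr\{W\neq w_0|Z=z\}
  \leq\frac{H(W)}{p_*}.
\end{equation*}
Next, let $P_w$ be the law of $Z$ given $W=w$. Bayes' rule gives
\begin{equation*}
  1-\lambda
  =\sum_w\Pr\{W=w\}\max_{z\in\supp P}\frac{P(z)-P_w(z)}{P(z)}
  \leq\frac{1}{p_*}\sum_w\Pr\{W=w\}\|P-P_w\|.
\end{equation*}
By Pinsker's inequality, $\|P-P_w\|$ is at most the square root of the
relative entropy of $P_w$ with respect to $P$. These relative entropies
average to $I(Z;W)$, so Jensen's inequality bounds the last sum by
$\sqrt{I(Z;W)}$.

\subsection{Proposition \ref{prop:noisy} (Noisy networks)} \label{pf:noisy}

In the proof of Lemma \ref{lem:padding}, let $f(z^N)$ be the probability,
over the channel noise, that $C$ makes a block error on the source block
$z^N$. The proof then applies without change, and $C'$ uses the channel as
many times as $C$ does. Choosing $N=\lfloor n/\lambda'\rfloor$ as in
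Subsection \ref{pf:domination} gives $\kappa(Q)\leq\kappa(P)/\lambda'$ for
every $\lambda'\in(0,\lambda)$. This proves the first claim.

If $\delta=\|P-Q\|<p_*$, then (\ref{eq:near}) gives
$\kappa(Q)\geq(1-\delta/p_*)\kappa(P)$, which is lower semicontinuity. If two
distributions have the same support, each is at least a positive multiple of
the other, so $\kappa$ is finite at both or at neither. For such a pair we
also have $\kappa(Q)\leq(1+\delta/p_*)\kappa(P)$. The last two inequalities
give the local Lipschitz property.

\section{Conclusion}

A code for one memoryless source can be used for any mixture component of
that source, at a cost in rate determined only by the weight of the
component. Theorem \ref{thm:outer} deduces from this that the lossless and
rate-distortion regions of every network are outer semicontinuous, as Gu,
Effros, and Bakshi conjectured for lossless coding. By Theorem
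\ref{thm:continuity}, canonical lossless regions and all rate-distortion
regions are continuous. For functional demands, Theorem \ref{thm:support}
traces every discontinuity to a change of support.

Two questions are left open. Our bounds are explicit except for the increase
in rate caused by adding new letters to the support, where we prove
continuity without a modulus. In addition, the padding argument uses
independence across time, and we do not know whether the same conclusions
hold for Markov sources in general networks.

\end{document}
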